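\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ass}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Pp}{\mathbf{P}^{\perp}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\rb}{\mathbf{r}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\xib}{\boldsymbol{\xi}}
\newcommand{\zeb}{\boldsymbol{\zeta}}
\newcommand{\wt}{\tilde{\mathbf{w}}}
\newcommand{\la}{\lambda}
\newcommand{\lin}{\mathrm{lin}}

\title{One Reflection Makes the Non-linear LASSO Linear:\\ A Short Proof of the Precise Error Formula}
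\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a signal $\x_0$ is observed through $\y=g(\A\x_0)$, where $\A$ is Gaussian and $g$ is a random non-linearity acting entrywise, and that it is estimated by the Generalized LASSO. Thrampoulidis, Abbasi and Hassibi showed that the limiting error is the same as for suitably scaled, noisy linear measurements, and that it solves a convex program in three scalar variables. We give a short, self-contained proof of these results for general convex regularizers. A single reflection of the measurement space leaves the LASSO unchanged and turns the data into linear data, up to a negligible error. One inequality for maxima of Lipschitz functions, proved here in a few lines, then bounds the cost from both sides by the same function of the error norm. Neither the convex Gaussian min-max theorem nor approximate message passing is used. The argument also yields a stronger equivalence: the two problems can be coupled so that the distance between their solutions tends to zero.
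\end{abstract}

\section{Introduction}

\subsection{Problem Setup}

\subsubsection{Non-linear Measurements}
A unit vector $\x_0\in\R^n$ is to be recovered from
\begin{equation}\label{eq:model}
y_i=g_i(\mathbf{a}_i^T\x_0),\qquad i=1,\dots,m.
\end{equation}
The $\mathbf{a}_i^T$ are the rows of a standard Gaussian matrix $\A$, and the $g_i$ are independent copies of a random function $g$. Quantization and censoring are typical examples. With $\gamma\sim\mathcal N(0,1)$ independent of $g$, put
\begin{equation}\label{eq:musig}
\mu:=\E[\gamma g(\gamma)],\qquad \sigma^2:=\E[(g(\gamma)-\mu\gamma)^2].
\end{equation}

\subsubsection{The Generalized LASSO}
Given a convex regularizer $f$ and $\la>0$, the estimate is
\begin{equation}\label{eq:lasso}
\hat\x\in\arg\min_{\x}\ \frac1{\sqrt n}\big\{\|\y-\A\x\|+\la f(\x)\big\},
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. Although \eqref{eq:lasso} makes no use of $g$, it estimates $\mu\x_0$. The main theorem of \cite{TAH15} identifies the limit of $\|\hat\x-\mu\x_0\|$ when $m$ and $n$ grow proportionally. The limit depends on $g$ only through $\mu$ and $\sigma$, so it is shared by the linear model $\y^{\lin}=\mu\A\x_0+\sigma\z$ with standard Gaussian noise $\z$.

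\subsection{Summary of Contributions}
We prove that theorem in three steps.
\begin{enumerate}[1)]
\item \emph{Reflect.} The LASSO does not distinguish $(\A,\y)$ from $(\Q\A,\Q\y)$ when $\Q$ is orthogonal. One reflection $\Q$ makes the latter pair a Gaussian linear model, up to an error $o(\sqrt n)$ in the measurements. This disposes of $g$ before any optimization is carried out.
\item \emph{Compare.} Write the cost as a function $P(\w)$ of the error vector $\w=\x-\mu\x_0$. One comparison inequality, applied to a Gaussian matrix and then to its transpose, gives
\[
P(\w)\ge L(\|\w\|)-o(1)\qquad\text{and}\qquad \min_{\|\w\|\le\alpha}P(\w)\le L(\alpha)+o(1),
\]
where $L$ is a deterministic function of one variable and the first bound is uniform on balls.
\item \emph{Conclude.} The two bounds force the norm of every minimizer of $P$ to approach the minimizer of $L$.
\end{enumerate}
The complete argument is Appendix~\ref{app:main}. Beyond elementary convexity and probability, it uses only Gaussian concentration, Gaussian integration by parts and the minimax theorem.

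\subsection{Discussion of Relevant Literature}

\textbf{Non-linear Measurements.}
The role of $\mu$ and $\sigma$ goes back to Brillinger \cite{Bri}, who studied least squares in fixed dimension. Plan and Vershynin \cite{PV} bounded the error of the constrained LASSO up to constants. Like \cite{TAH15}, we use their observation that the part of $\A$ orthogonal to $\x_0$ is independent of $\y$. Rotational invariance is a classical tool, but we have not seen the reflection of Step~1 used for this problem.

\textbf{The Existing Proof.}
The proof in \cite{TAH15} passes to an auxiliary min-max problem through the convex Gaussian min-max theorem (CGMT) \cite{TOH}, which rests on Gordon's inequality \cite{Gor}. The non-linearity is still present in that problem. Reducing it to scalars takes an extra dual vector, two radial variables that are later merged, and several exchanges of minima and maxima. The optimizers must then be followed through two successive limits. The equivalence with linear measurements appears only at the end, by inspection of the formula. The CGMT has remained a standard route to results of this type \cite{TAH18,MM,MH}, and approximate message passing \cite{BM} is another. In the proof below, the cost is compared directly with a deterministic function, and no auxiliary optimizer is ever analyzed.

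\textbf{Borrowed Ideas.}
Obtaining the second of two matching bounds from convex duality is Stojnic's idea \cite{Sto}, and it also underlies the CGMT. The localization of a convex problem to a ball is standard; see, e.g., \cite{TAH18}. The comparison inequality, Lemma~\ref{lem:compare}, is a relative of Gordon's and is due to Khaoulani \cite{Kha}. We prove it by the soft-max interpolation that Chatterjee \cite{Cha} used for the Sudakov--Fernique inequality. Our contribution is the reflection, together with the observation that this one inequality for plain maxima gives the whole error formula.

\section{Results}

\subsection{Modeling Assumptions}\label{sec:model}

\textbf{Signal.} We take $\x_0=\bar\x_0/\|\bar\x_0\|$ for a random vector $\bar\x_0\in\R^n$ with $\|\bar\x_0\|^2/n\to1$ in probability.

\textbf{Regularizer.} The function $f=f^{(n)}:\R^n\to\R$ is convex and normalized as follows. For every $C$ there is a $c$, independent of $n$, such that
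\begin{equation}\label{eq:norm}
f(\x)\le c\sqrt n\quad\text{and}\quad \|\mathbf s\|\le c\sqrt n\qquad\text{whenever } \|\x\|\le C,\ \mathbf s\in\partial f(\x).
\end{equation}

\textbf{Measurements.} The entries of $\A\in\R^{m\times n}$ are i.i.d.\ $\mathcal N(0,1)$, and $m=\lceil\delta n\rceil$ with $\delta\in(0,\infty)$. For each $n$, the matrix and the link functions are independent of each other and of the sequence of signals. The constants $\mu$ and $\sigma$ are finite and nonzero.

\textbf{Asymptotics.} Let $\e:=\A\x_0$ and $\rb:=\y-\mu\e$. By \eqref{eq:musig} and the law of large numbers, all three limits
\begin{equation}\label{eq:lln}
\|\bar\x_0\|^2/n\to1,\qquad \e^T\rb/m\to0,\qquad \|\rb\|^2/m\to\sigma^2
\end{equation}
hold in probability. Our conclusions hold \emph{in the sense of \eqref{eq:lln}}: always in probability, and with probability one whenever \eqref{eq:lln} holds with probability one.

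\subsection{General Result}
Let $f^*$ be the Fenchel conjugate of $f$, and let $\h\sim\mathcal N(0,\I_n)$ be independent of the signals. The following is Assumption~1 of \cite{TAH15}.

\begin{ass}\label{ass:F}
For all $c_1\ge0$, all $c_2$ with the sign of $\mu$, and all $c_3>0$,
\[
F_n(c_1,c_2,c_3):=\frac1n\min_{\vb}\Big\{\frac12\|\vb-c_1\h-c_2\bar\x_0\|^2+c_3\sqrt n\,f^*(\vb)\Big\}
\]
converges with probability one to a finite constant $F(c_1,c_2,c_3)$.
\end{ass}

The scalar program of \cite{TAH15} is
\begin{equation}\label{eq:prog}
\max_{\substack{0\le\beta\le1\\ \tau\ge0}}\ \min_{\alpha\ge0}\ H(\alpha,\beta,\tau),\qquad
H:=\beta\sqrt\delta\sqrt{\alpha^2+\sigma^2}-\frac{\alpha\tau}2+\frac{\mu^2\tau}{2\alpha}-\frac{\alpha\la^2}{\tau}F\Big(\frac\beta\la,\frac{\mu\tau}{\la\alpha},\frac{\tau}{\la\alpha}\Big),
\end{equation}
where values at $\tau=0$ or $\alpha=0$ are understood as limits. For $\alpha>0$ define
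\[
D(\alpha,\beta):=\sup_{\tau>0}H(\alpha,\beta,\tau),\qquad L(\alpha):=\max_{0\le\beta\le1}D(\alpha,\beta).
\]
Lemma~\ref{lem:limit} shows that these functions are finite and continuous, and that they extend continuously to $\alpha=0$. We say that $\alpha_*$ is the \emph{unique optimal solution} of \eqref{eq:prog} if it is the only minimizer of $L$ on $[0,\infty)$. This covers the literal reading of \eqref{eq:prog}. Indeed, the optimal cost of \eqref{eq:prog} is $\inf L$, and if its inner problem has a unique solution at an optimal pair $(\beta_*,\tau_*)$, then that solution is the only minimizer of $L$ (Appendix~\ref{app:rest}).

\begin{thm}[Non-linear $=$ Linear]\label{thm:equiv}
Assume the setting of Section~\ref{sec:model} and Assumption~\ref{ass:F}, and let $\alpha_*$ be the unique optimal solution of \eqref{eq:prog}. Let $\hat\x$ be any solution of \eqref{eq:lasso} for the measurements \eqref{eq:model}, and let $\hat\x^{\lin}$ be any solution for $\y^{\lin}=\mu\A\x_0+\sigma\z$. Then, in the sense of \eqref{eq:lln},
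\[
\|\hat\x-\mu\x_0\|^2-\|\hat\x^{\lin}-\mu\x_0\|^2\to0 .
\]
Moreover, the two models can be coupled, with the same signal, so that $\|\hat\x-\hat\x^{\lin}\|\to0$.
\end{thm}

\begin{thm}[Precise Error Formula]\label{thm:main}
Under the same assumptions, and in the sense of \eqref{eq:lln}, the problem \eqref{eq:lasso} has a solution for all large $n$, and every choice of solutions satisfies
\[
\|\hat\x-\mu\x_0\|^2\to\alpha_*^2 .
\]
The optimal cost of \eqref{eq:lasso} converges to $L(\alpha_*)$, the optimal cost of \eqref{eq:prog}.
\end{thm}

Apart from the coupling, these are Theorems II.1 and II.2 of \cite{TAH15}. We have made explicit two conditions that are implicit there. Neither can be dropped, as the following remarks show. Their details are in Appendix~\ref{app:rest}.

\begin{rem}[Uniqueness]\label{rem:unique}
The statement in \cite{TAH15} refers to the unique optimal solution of \eqref{eq:prog}, which need not exist. For $f=0$ and $\delta<1$, the function $L$ vanishes on a half-line and the LASSO has solutions of arbitrarily large norm. There is at most one optimal solution whenever $\beta_*>0$. Without any uniqueness assumption, our proof still shows that every finite limit point of $\|\hat\x-\mu\x_0\|$ minimizes $L$. In particular, the error diverges if $L$ has no minimizer.
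\end{rem}

\begin{rem}[Probability one]\label{rem:as}
An almost sure statement depends on the joint law of the instances for different $n$, which \cite{TAH15} leaves open; the proof there gives convergence in probability. The limits \eqref{eq:lln} hold with probability one if the pairs $(\mathbf a_i^T\x_0,y_i)$ are initial segments of one i.i.d.\ sequence. If $\E[g(\gamma)^4]<\infty$, they hold with probability one for every joint law. For independent instances with an infinite fourth moment, the almost sure conclusion can fail even for least squares.
\end{rem}

\subsection{Examples}
Assumption~\ref{ass:F} is discussed in \cite{TAH15} for sparse, group-sparse and low-rank signals. In all three cases the optimal solution exists and is unique, by the next proposition.

\begin{prop}\label{prop:norm}
Assume the setting of Section~\ref{sec:model} and Assumption~\ref{ass:F}, and let $f$ be a norm with dual unit ball $\mathcal K$. Suppose that for every $\eta>0$ there is an $s>0$ with $\limsup_n n^{-1/2}\operatorname{dist}(\h,s\mathcal K)\le\eta$ almost surely. Then \eqref{eq:prog} has a unique optimal solution for all $\la,\delta>0$.
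\end{prop}

For the $\ell_1$-norm, $n^{-1}\operatorname{dist}^2(\h,s\mathcal K)$ tends to $\E(|\gamma|-s)_+^2$, which vanishes as $s\to\infty$. For the $\ell_{1,2}$-norm with fixed block size, the same computation applies blockwise. For $f=\sqrt d\,\|\cdot\|_*$ on $d\times d$ matrices, $\mathcal K$ is the operator norm ball of radius $\sqrt d$, so $\h\in3\mathcal K$ for all large $d$.

\appendices

\section{Proof of Theorems \ref{thm:equiv} \& \ref{thm:main}}\label{app:main}

We use three textbook facts.
\begin{itemize}
\item \emph{Concentration} \cite[Thm.~5.6]{BLM}. A $\kappa$-Lipschitz function $X$ of a standard Gaussian vector satisfies $\mathbb P(X\ge\E X+t)\le e^{-t^2/2\kappa^2}$ for $t>0$.
\item \emph{Interpolation} \cite[Lem.~7.2.7]{Ver}. Let $Z_0,Z_1$ be independent centered Gaussian vectors with covariances $\Sigma_0,\Sigma_1$, and let $\Psi$ have bounded continuous second derivatives. Integration by parts gives
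\[
\frac{d}{d\theta}\E\Psi(Z_\theta)=\frac12\E\operatorname{tr}\big[(\Sigma_1-\Sigma_0)\nabla^2\Psi(Z_\theta)\big],\qquad Z_\theta:=\sqrt\theta Z_1+\sqrt{1-\theta}Z_0 .
\]
\item \emph{Minimax} \cite[Ch.~6]{AE}. Let $\Theta(x,y)$ be real-valued on a product of convex sets, convex in $x$, and concave and upper semicontinuous in $y$. If $\Theta(x,\cdot)$ has compact upper level sets for some $x$, then $\max_y\inf_x\Theta=\inf_x\sup_y\Theta$.
\end{itemize}

We may assume that \eqref{eq:lln} holds with probability one. The statements in probability then follow, because every subsequence has a further subsequence along which this is the case. We condition on the sequence of signals throughout. By the Borel--Cantelli lemma, norms and inner products of independent standard Gaussian vectors obey the strong law, however the instances are coupled.

\subsection{Theorem \ref{thm:main}}
In terms of $\w=\x-\mu\x_0$, the cost in \eqref{eq:lasso} is
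\[
J(\w):=n^{-1/2}\|\rb-\A\w\|+\phi(\w),\qquad \phi(\w):=\la n^{-1/2}f(\mu\x_0+\w).
\]
By \eqref{eq:norm}, on each ball $\phi$ is Lipschitz and bounded above, uniformly in $n$. Put
\[
R(\alpha):=\sqrt{\alpha^2+\sigma^2},\qquad \wt:=n^{-1/2}(\sigma,\w)\in\R^{n+1},\qquad\text{so that}\quad \|\wt\|=n^{-1/2}R(\|\w\|).
\]

\subsubsection{A Reflection}

\begin{lem}\label{lem:reflect}
Let $\z\sim\mathcal N(0,\I_m)$ be independent of everything else. There is a random orthogonal matrix $\Q$ such that $(\Q\A,\z)$ has the law of $(\A,\z)$ and $\|\Q\rb-\sigma\z\|=o(\sqrt n)$ almost surely.
\end{lem}

\begin{IEEEproof}
Let $\rb'$ and $\z'$ be the projections of $\rb$ and $\z$ onto $\e^\perp$. Let $\Q$ be the reflection that exchanges $\rb'/\|\rb'\|$ and $\z'/\|\z'\|$, or the identity if these vectors coincide or are undefined. Both are orthogonal to $\e$, so $\Q\e=\e$. With $\Pp:=\I-\x_0\x_0^T$, this gives
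\[
\Q\A=\e\x_0^T+\Q\A\Pp .
\]
The Gaussian matrix $\A\Pp$ is independent of $(\e,\rb,\z)$, and its law is invariant under orthogonal maps acting on the left. Since $\Q$ is a function of $(\e,\rb,\z)$, the matrix $\Q\A\Pp$ is also independent of $(\e,\rb,\z)$ and has the law of $\A\Pp$. This proves the first claim.

By \eqref{eq:lln}, $\rb-\rb'$ and $\z-\z'$ have norm $o(\sqrt n)$, and $\|\rb'\|/\|\z'\|\to\sigma$. The second claim now follows from $\Q\rb=(\rb-\rb')+(\|\rb'\|/\|\z'\|)\,\z'$.
\end{IEEEproof}

Thus $\B:=[\z,\,-\Q\A]$ is a standard Gaussian $m\times(n+1)$ matrix, and
\[
P(\w):=\|\B\wt\|+\phi(\w)=n^{-1/2}\|\sigma\z-\Q\A\w\|+\phi(\w)
\]
is exactly the LASSO cost of the linear model with matrix $\Q\A$ and noise $\sigma\z$. Since $\Q$ preserves norms,
\begin{equation}\label{eq:JP}
\sup_{\w\in\R^n}|J(\w)-P(\w)|\le n^{-1/2}\|\Q\rb-\sigma\z\|\to0 .
\end{equation}

\subsubsection{A Comparison Inequality}

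\begin{lem}[Khaoulani]\label{lem:compare}
Let $\mathbf G\in\R^{k\times l}$, $\xib\in\R^k$ and $\zeb\in\R^l$ be independent and standard Gaussian. For any countable family of vectors $\ub_i\in\R^l$ and $1$-Lipschitz functions $\psi_i:\R^k\to\R$,
\[
\E\sup_i\psi_i(\mathbf G\ub_i)\le\E\sup_i\big\{\psi_i(\|\ub_i\|\xib)+\zeb^T\ub_i\big\}.
\]
\end{lem}

\begin{IEEEproof}
By monotone convergence and mollification, we may take the family finite and the $\psi_i$ smooth with bounded second derivatives. For $s>0$ apply the interpolation formula to
\[
\Psi\big((\vb_i,t_i)_i\big):=\frac1s\log\sum_i e^{s(\psi_i(\vb_i)+t_i)},\qquad Z_1:=(\mathbf G\ub_i,0)_i,\qquad Z_0:=(\|\ub_i\|\xib,\zeb^T\ub_i)_i .
\]
Let $p_i$ be the weights proportional to $e^{s(\psi_i(\vb_i)+t_i)}$ with sum one, and let $\mathbf d_i:=\nabla\psi_i(\vb_i)$. The $(\vb_i,\vb_j)$ block of $\Sigma_1-\Sigma_0$ is $-\Delta_{ij}\I$, where $\Delta_{ij}:=\|\ub_i\|\|\ub_j\|-\ub_i^T\ub_j\ge0$ and $\Delta_{ii}=0$. Its $(t_i,t_j)$ entry is $-\ub_i^T\ub_j$, and its mixed blocks vanish. The matching parts of $\nabla^2\Psi$ are $-sp_ip_j\mathbf d_i\mathbf d_j^T$ for $i\ne j$, and $s(p_i\mathbf 1_{i=j}-p_ip_j)$. Since $\mathbf d_i^T\mathbf d_j\le1$,
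\begin{align*}
\frac1s\operatorname{tr}\big[(\Sigma_1-\Sigma_0)\nabla^2\Psi\big]
&=\sum_{i,j}p_ip_j\big(\Delta_{ij}\,\mathbf d_i^T\mathbf d_j+\ub_i^T\ub_j\big)-\sum_ip_i\|\ub_i\|^2\\
&\le\Big(\sum_ip_i\|\ub_i\|\Big)^2-\sum_ip_i\|\ub_i\|^2\le0 .
\end{align*}
Hence $\E\Psi(Z_1)\le\E\Psi(Z_0)$. As $s\to\infty$, $\Psi$ converges uniformly to $\max_i\{\psi_i(\vb_i)+t_i\}$.
\end{IEEEproof}

\subsubsection{The Scalar Limit}
Let $\xib\in\R^m$ and $\zeb=(h_0,\h)\in\R^{n+1}$ be independent standard Gaussian vectors, with $\h$ as in Assumption~\ref{ass:F}. Both uses of Lemma~\ref{lem:compare} will produce the quantity
\[
D_n(\alpha,\beta):=\beta R(\alpha)\frac{\|\xib\|}{\sqrt n}+\min_{\|\w\|\le\alpha}\big\{\phi(\w)-\beta\zeb^T\wt\big\}.
\]
The next lemma translates Assumption~\ref{ass:F} into a statement about $D_n$.

\begin{lem}\label{lem:limit}
For each $K$, the function $D$ is Lipschitz on $(0,K]\times[0,1]$. For almost every sequence of signals,
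\[
\epsilon_n(K):=\E\sup_{0\le\alpha\le K,\ 0\le\beta\le1}|D_n(\alpha,\beta)-D(\alpha,\beta)|\to0 .
\]
\end{lem}

\begin{IEEEproof}
Put $\bar\x:=\bar\x_0/\sqrt n$ and $\bar\h:=\h/\sqrt n$. Define $\bar\phi$ like $\phi$, with $\bar\x$ in place of $\x_0$. Since $\|\bar\x-\x_0\|\to0$, we have $\bar\phi-\phi\to0$ uniformly on balls. By Fenchel duality,
\begin{equation}\label{eq:fenchel}
F_n(c_1,c_2,c_3)=c_3\max_{\x}\Big\{(c_1\bar\h+c_2\bar\x)^T\x-\frac{c_3}2\|\x\|^2-\frac{f(\x)}{\sqrt n}\Big\}.
\end{equation}
For $t>0$, the substitution $\x=\mu\bar\x+\w$ therefore gives
\begin{align}
\Gamma_n(\beta,t)&:=\min_{\w}\Big\{\bar\phi(\w)-\beta\bar\h^T\w+\frac t2\|\w\|^2\Big\}\label{eq:Gamma}\\
&\phantom{:}=\frac{t\mu^2}2\|\bar\x\|^2+\beta\mu\bar\h^T\bar\x-\frac{\la^2}tF_n\Big(\frac\beta\la,\frac{\mu t}\la,\frac t\la\Big)
\ \longrightarrow\ \frac{t\mu^2}2-\frac{\la^2}tF\Big(\frac\beta\la,\frac{\mu t}\la,\frac t\la\Big)=:\Gamma(\beta,t)\notag
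\end{align}
almost surely. In this notation, $H(\alpha,\beta,t\alpha)=\beta\sqrt\delta R(\alpha)+\Gamma(\beta,t)-t\alpha^2/2$.

Fix $\alpha>0$ and $\beta$. By the minimax theorem,
\[
\min_{\|\w\|\le\alpha}\big\{\bar\phi(\w)-\beta\bar\h^T\w\big\}=\sup_{t>0}\big\{\Gamma_n(\beta,t)-t\alpha^2/2\big\}.
\]
The limit passes through this supremum. Indeed, $\Gamma_n\le\bar\phi(0)$ is bounded above, so large $t$ may be discarded uniformly in $n$. Also, $\Gamma_n$ is nondecreasing in $t$, so rounding $t$ up to a multiple of $\eta$ loses at most $\eta\alpha^2/2$. The same holds for $\Gamma$, and only finitely many values of $t$ remain. Thus $D_n(\alpha,\beta)\to D(\alpha,\beta)$ almost surely, and the limit is finite.

On $[0,K]\times[0,1]$, the function $D_n$ is Lipschitz with constant $C_K(1+\|\xib\|/\sqrt n+\|\zeb\|/\sqrt n)$; for the variable $\alpha$, project the minimizer onto the smaller ball. This constant is bounded both almost surely and in $L^2$. The first bound shows that $D$ is Lipschitz, and that convergence on a countable dense set is uniform. The second gives uniform integrability, because $D_n(1,0)$ is non-random given the signal and converges.
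\end{IEEEproof}

\subsubsection{Two Bounds on the Cost}

\begin{lem}\label{lem:bounds}
For each $K\ge0$ and $\alpha\ge0$, almost surely,
\begin{align}
\limsup_n\ \sup_{\|\w\|\le K}\big\{L(\|\w\|)-P(\w)\big\}&\le0,\label{eq:lower}\\
\limsup_n\ \min_{\|\w\|\le\alpha}P(\w)&\le L(\alpha).\label{eq:upper}
\end{align}
\end{lem}

\begin{IEEEproof}
The supremum and the minimum are $O(n^{-1/2})$-Lipschitz functions of $\B$. By concentration and the Borel--Cantelli lemma, it suffices to bound their expectations. By continuity, the suprema below may be taken over countable dense sets.

\textbf{The lower bound.} For each $\w$ choose $\beta_\w\in[0,1]$ with $D(\|\w\|,\beta_\w)=L(\|\w\|)$, and set
\[
\ub_\w:=\beta_\w\wt,\qquad \psi_\w(\vb):=L(\|\w\|)-\phi(\w)-\|\vb\| .
\]
Since $\beta_\w\le1$, we have $L(\|\w\|)-P(\w)\le\psi_\w(\B\ub_\w)$. By the definition of $D_n$,
\[
\psi_\w(\|\ub_\w\|\xib)+\zeb^T\ub_\w\le D(\|\w\|,\beta_\w)-D_n(\|\w\|,\beta_\w).
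\]
Lemma~\ref{lem:compare} now gives $\E\sup_{\|\w\|\le K}\{L(\|\w\|)-P(\w)\}\le\epsilon_n(K)\to0$.

\textbf{The upper bound.} Let $\kappa:=R(\alpha)/\sqrt n$. The function $\psi(\vb):=\min_{\|\w\|\le\alpha}\{\phi(\w)+\vb^T\wt/\kappa\}$ is $1$-Lipschitz. By the minimax theorem,
\[
\min_{\|\w\|\le\alpha}P(\w)=\max_{\|\ub\|\le1}\ \min_{\|\w\|\le\alpha}\big\{\phi(\w)+\ub^T\B\wt\big\}=\max_{\|\ub\|\le1}\psi(\kappa\B^T\ub).
\]
Apply Lemma~\ref{lem:compare} to $\B^T$ and the vectors $\kappa\ub$, with $(-\zeb,\xib)$ in the role of $(\xib,\zeb)$. This gives
\[
\E\min_{\|\w\|\le\alpha}P(\w)\le\E\max_{\|\ub\|\le1}\big\{\psi(-\kappa\|\ub\|\zeb)+\kappa\xib^T\ub\big\}=\E\max_{0\le\beta\le1}D_n(\alpha,\beta)\le L(\alpha)+\epsilon_n(\alpha).
\]
\end{IEEEproof}

\subsubsection{Locating the Minimizer}
Take $K=\alpha_*+1$ and $\alpha=\alpha_*$ in Lemma~\ref{lem:bounds}. Call a sequence $\w_n$ in the ball $\|\w\|\le K$ \emph{near-optimal} if $\limsup_nP(\w_n)\le L(\alpha_*)$. The function $L$ is continuous and $\alpha_*$ is its only minimizer. By \eqref{eq:lower}, every near-optimal sequence therefore satisfies
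\begin{equation}\label{eq:near}
\|\w_n\|\to\alpha_*,\qquad P(\w_n)\to L(\alpha_*).
\end{equation}
By \eqref{eq:upper} and \eqref{eq:JP}, every sequence of minimizers of $J$ over the ball is near-optimal. For large $n$, all such minimizers thus lie in the interior of the ball. Since $J$ is convex, they are exactly its minimizers over $\R^n$. The theorem follows from \eqref{eq:near} and \eqref{eq:JP}. \hfill$\blacksquare$

\subsection{Theorem \ref{thm:equiv}}
The link $g_i(x)=\mu x+\sigma z_i$ has the same parameters $\mu$ and $\sigma$. So the first claim follows from Theorem~\ref{thm:main}, applied to both models.

For the second claim, realize the linear model with the matrix $\Q\A$ and the noise $\sigma\z$, so that its cost is $P$. Let $\hat\w$ and $\hat\w'$ minimize $J$ and $P$. Both are near-optimal by the argument just given, and so is their midpoint, because $P$ is convex. By \eqref{eq:near},
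\[
\|\hat\w-\hat\w'\|^2=2\|\hat\w\|^2+2\|\hat\w'\|^2-4\Big\|\frac{\hat\w+\hat\w'}2\Big\|^2\to0 .
\]
\hfill$\blacksquare$

\section{Proofs for the Remarks and Proposition \ref{prop:norm}}\label{app:rest}

This appendix concerns the form of the statements and their hypotheses. Appendix~\ref{app:main} does not depend on it.

\subsection{The Max-Min Form}
By \eqref{eq:Gamma}, $H(\alpha,\beta,\tau)$ is the limit of
\[
\beta\sqrt\delta R(\alpha)+\min_\w\Big\{\bar\phi(\w)-\beta\bar\h^T\w+\frac\tau2\Big(\frac{\|\w\|^2}\alpha-\alpha\Big)\Big\}.
\]
Since $\|\w\|^2/\alpha$ is jointly convex, $H$ is convex in $\alpha$, and strictly so if $\beta>0$. As a limit of minima of affine functions, it is concave in $(\beta,\tau)$.

Comparison with $\w=0$ shows that the minimizer in \eqref{eq:Gamma} has norm $O(1/t)$. Hence $\Gamma$ is locally Lipschitz on $[0,1]\times(0,\infty)$, and its monotone extension to $t=0$ is upper semicontinuous. As $\Gamma$ is bounded above, $H(1,\cdot,\cdot)$ has compact upper level sets. The minimax theorem, applied on the convex set of $(\beta,\tau)$ where $H$ is finite, gives a pair $(\beta_*,\tau_*)$ such that $H_*:=H(\cdot,\beta_*,\tau_*)$ satisfies
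\begin{equation}\label{eq:saddle}
\inf_\alpha H_*=\max_{\beta,\tau}\inf_\alpha H=\inf_\alpha L .
\end{equation}
Since $H_*\le L$, every minimizing sequence for $L$ is one for $H_*$. If the convex function $H_*$ has a unique minimizer, all these sequences converge to it. That point is then the only minimizer of $L$.

\subsection{Remark \ref{rem:unique}}
For $f=0$ we have $F=(c_1^2+c_2^2)/2$, and so $L(\alpha)=(\sqrt\delta R(\alpha)-\alpha)_+$. When $\delta<1$, this vanishes on a half-line, and the solutions of \eqref{eq:lasso} form an affine space of dimension $n-m$.

If $\beta_*>0$, then $H_*$ is strictly convex. By \eqref{eq:saddle}, the convex function $L$ then has at most one minimizer.

Finally, use Lemma~\ref{lem:bounds} for all rational $K$ and $\alpha$. If minimizers of $J$ satisfy $\|\hat\w\|\to a<\infty$ along a subsequence, then \eqref{eq:JP}, \eqref{eq:lower} and \eqref{eq:upper} give $L(a)\le L(\alpha)$ for every rational $\alpha\ge0$. Hence $a$ minimizes $L$.

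\subsection{Remark \ref{rem:as}}
The first limit in \eqref{eq:lln} always holds with probability one under Assumption~\ref{ass:F}. To see this, take $\pm$ to be the sign of $\mu$. By \eqref{eq:fenchel}, for each integer $c\ge1$ the sequence
\[
c^{-2}F_n(0,\pm c,c)=\max_\x\Big\{\pm\bar\x^T\x-\frac12\|\x\|^2-\frac{f(\x)}{c\sqrt n}\Big\}
\]
converges almost surely. Testing $\x=0$ and $\x=\pm\x_0$ shows that $f(0)/\sqrt n$ is bounded below and that $\|\bar\x\|$ is bounded. By \eqref{eq:norm}, the maximum then equals $\|\bar\x\|^2/2+O(1/c)$, uniformly in $n$. So $\|\bar\x\|$ converges almost surely, and its limit must be $1$.

For initial segments of one sequence, the other two limits are instances of the strong law. If $\E[g(\gamma)^4]<\infty$, their summands have finite variance. The Hsu--Robbins theorem \cite{HR} states that the averages of such i.i.d.\ variables deviate from the mean by any fixed amount with summable probabilities. The Borel--Cantelli lemma then applies for every joint law.

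For the counterexample, take independent instances with $f=0$, $\delta>1$ and $g_i(x)=x+r_i$. Let the $r_i$ be centered, with finite variance and infinite fourth moment. Then $\sum_n\mathbb P(\max_{i\le m}r_i^2>Cn)=\infty$ for every $C$, so $\limsup_n\|\rb\|^2/n=\infty$ almost surely. Since $\rb$ is independent of $\A$, there is a $c>0$ such that, for all large $n$,
\[
\|\hat\x-\x_0\|\ge\|\A^T\rb\|/\|\A\|_{\mathrm{op}}^2\ge c\,\|\rb\|/\sqrt n .
\]
The error is therefore almost surely unbounded.

\subsection{Proposition \ref{prop:norm}}
Given $\eta$ and $s$, let $\beta:=\min\{1,\la/s\}$, and let $\vb$ be the point of $s\mathcal K$ nearest to $\h$. Then $\la f(\x)-\beta\h^T\x\ge-\beta\|\h-\vb\|\|\x\|$ for all $\x$. Substitute $\x=\mu\x_0+\w$ and pass to the limit in $D_n$ to get
\[
L(\alpha)\ge D(\alpha,\beta)\ge\beta\big(\sqrt\delta R(\alpha)-\eta(\alpha+|\mu|)\big).
\]
For small $\eta$, the right side is at least a positive multiple of $1+\alpha$. So $L$ attains its minimum, and that minimum is positive. On the other hand, $H(\alpha,0,\tau)\le D(\alpha,0)=0$ for $\alpha>|\mu|$. By \eqref{eq:saddle} we conclude that $\beta_*>0$, so the minimizer of $L$ is unique. \hfill$\blacksquare$

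\end{document}
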